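\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\quoted[3]{\medskip\noindent\textbf{#1 #2. }\emph{#3}\medskip}
\newcommand\eval[2]{\llbracket #1,#2\rrbracket}
\newcommand\sid[2]{\langle #1,#2\rangle}
\newcommand\Trop{\mathbb T}
\newcommand\Mn{\mathcal M_n}
\newcommand\Un{\mathcal U_n}
\newcommand\lcmn{\overline{n}}
\newcommand\rk{\operatorname{rk}}
\newcommand\sep{\operatorname{sep}}
\newcommand\lcm{\operatorname{lcm}}

\title[Shorter semigroup identities of tropical matrices]
{Shorter semigroup identities of tropical matrices\\[2mm] through rank reduction}
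\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the monoid of $n\times n$ tropical matrices satisfies a nontrivial semigroup identity of length $e^{O(n\ln n)}$, improving the bound $e^{O(n^2)}$ of Izhakian and Merlet. The key step is a rank inequality which allows one to lower the tropical rank by $h$, in any dimension, using words designed for matrices of size less than $2h$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Trop=\mathbb R\cup\{-\infty\}$ be the max-plus semiring, and let $\Mn$ be the monoid of $n\times n$ matrices over $\Trop$, with the product
$$(AB)_{i,j}=\max_k\,(A_{i,k}+B_{k,j}).$$
A semigroup identity of $\Mn$ is a pair of distinct words that take the same value under every substitution of matrices for letters. Equivalently, it is a pair of words that no max-plus automaton with $n$ states can tell apart. This paper is about how short such words can be.

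Identities were first found for $n=2$ by Izhakian and Margolis \cite{IzMr}, for the monoid $\Un$ of upper triangular matrices by Izhakian \cite{trID} and Okni\'nski \cite{Okninski}, and for $n=3$ by Shitov \cite{Shitov}. Izhakian and Merlet \cite[Theorem 3.7]{IM} then proved that every $\Mn$ satisfies an identity, of length $e^{Cn^2+o(n^2)}$ with $C\le 1/2+\ln 2$. They also observed that their construction cannot give $C<1/2$. Much more is known in size two \cite{DJ} and for triangular matrices \cite{Aird,CKKMO,DJK,JT}, but for general $n$ we know of no bound for $\Mn$ with a subquadratic exponent. Our main result gives an almost linear one.

\quoted{Theorem}{\ref{thm:main}}{The monoid $\Mn$ satisfies a nontrivial two-letter semigroup identity of length at most $e^{(C+o(1))\,n\ln n}$, where $C=12/\ln 3$. In particular, the length is at most $n^{11n}$ for all large $n$.}

\noindent
The words are given by an explicit recursion. In terms of automata, the theorem replaces the lower bound $c\sqrt{\ln m}$ of \cite{IM} by the following.

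\quoted{Corollary}{\ref{cor:sep}}{For all large $m$ there are two distinct words of length $m$ such that every max-plus automaton separating them has more than $\ln m/(11\ln\ln m)$ states.}

Since $\Mn$ contains the permutation matrices, its identities are also semigroup identities of the symmetric group of degree $n$. The shortest of these known to us, due to Xu and Regan \cite{XR}, have length $e^{O(n/\ln n)}$. The exponents in the tropical bound and in the permutation bound now differ by a factor $O(\ln^2 n)$. We do not prove a matching lower bound.

Put $\lcmn=\lcm(1,\dots,n)$. The induction in \cite{IM}, which builds on an idea of Shitov \cite{Shitov}, lowers the rank by one at each step. Each step takes $\lcmn$-th powers, and $\lcmn=e^{n+o(n)}$; this accounts for the quadratic exponent. We lower the rank by an arbitrary amount $h$ while taking $\lcmn$-th powers only twice. All remaining work takes place on fewer than $2h$ nodes, so that a divide and conquer recursion applies.

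Two results on the tropical rank $\rk$ make this possible. In their statements $K=2n^2$ and $N=K\lcmn$, and a matrix is called finite if all its entries are real. The first is obtained by iterating the argument of \cite[Proposition 2.6]{IM}.

\quoted{Proposition}{\ref{pr:diag}}{Let $A$ be a finite square matrix of size at most $n$. There are finite matrices $C,R$ and a diagonal matrix $D$ of size at most $\rk(A)$ such that $A^{N(K+s)}=CD^sR$ for all $s\ge0$.}

\noindent
It reduces the problem to a pair $D,M$ with $D$ diagonal. The matrices $E=(DM)^N$ and $F=(MD)^N$ then have equal diagonals, and their powers satisfy some order and convexity relations; we call such matrices twins. A node is $L$-quiet if, in products of at most $L$ factors $EF$ and $E^2$, no closed walk at this node is heavier than the walk that never leaves it (Definitions \ref{def:twins} and \ref{def:quiet}). The second result is the main new ingredient.

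\quoted{Theorem}{\ref{thm:collapse}}{Let $E,F$ be twins of size $r\le n$, and let $S$ be the set of nodes that are not $L$-quiet. Then $\rk\big((EF)^{2KL}\big)\le r-|S|/2$.}

\noindent
Thus either the rank falls by $h$ at once, or all but at most $2h-2$ nodes are quiet. Quiet nodes can be treated like the nodes of a triangular matrix. The argument we use for them also gives an identity of length $2n(2n-1)$ for $\Un$ (Proposition \ref{pr:triangular}); the earlier general constructions for $\Un$ that we are aware of have exponential length.

Section \ref{sec:prelim} fixes notation and proves two basic facts on walks. Section \ref{sec:ranks} contains the two results on ranks, and Section \ref{sec:id} constructs the identities. The only outside result needed for Theorem \ref{thm:main} is the Prime Number Theorem, in the form $\ln\lcmn=n+o(n)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and identities}

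We mostly keep the notation of \cite{IM}. Words are nonempty and are written over $\{a,b\}$, and $\ell(w)$ is the length of $w$. Substituting matrices $A,B$ for $a,b$ in $w$ gives the matrix $w\eval AB$. Substituting words $u,v$ gives the word $w[u,v]$. If $u\ne v$ and $\ell(u)=\ell(v)$, then the map $w\mapsto w[u,v]$ is injective and multiplies lengths by $\ell(u)$.

The length of a pair $\sid uv$ is $\max\{\ell(u),\ell(v)\}$. The pair is a (nontrivial) \textbf{identity} of a matrix semigroup if $u\ne v$ and $u\eval AB=v\eval AB$ for all $A,B$ in the semigroup.

\subsection{Matrices and rank}

Products and powers of matrices are tropical. Sums and multiples of entries have their ordinary meaning. We write $A\le B$ for the entrywise order, which is preserved by multiplication on either side. A matrix is \textbf{finite} if all its entries are real. A \textbf{diagonal} matrix has real entries on the diagonal and $-\infty$ elsewhere.

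\begin{remark}\label{rem:finite}
An identity that holds for finite $n\times n$ matrices holds in $\Mn$. Indeed, replace each entry $-\infty$ of $A$ and $B$ by $-t$, and let $t\to\infty$. The value of any word $w$ then converges entrywise to $w\eval AB$.
\end{remark}

\begin{definition}
A family of index pairs $(i_1,j_1),\dots,(i_k,j_k)$ is \textbf{rigid} for a finite, possibly rectangular, matrix $W$ if
$$\sum_{\nu=1}^k W_{i_\nu,j_\nu}>\sum_{\nu=1}^k W_{i_\nu,j_{\pi(\nu)}}\qquad\text{for every permutation }\pi\ne\mathrm{id}.$$
The \textbf{tropical rank} $\rk(W)$ is the largest size of a rigid family.
\end{definition}

Taking $\pi$ to be a transposition shows that in a rigid family the $i_\nu$ are distinct, and so are the $j_\nu$. Hence $\rk(W)$ is the usual tropical rank, the largest size of a tropically nonsingular submatrix. Subfamilies of rigid families are rigid, and every finite matrix has rank at least $1$.

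\subsection{Walks}

A \textbf{walk} through a product $G_1\cdots G_t$ of finite matrices is a sequence $\gamma=(\gamma_0,\dots,\gamma_t)$ of indices, which we call nodes. It has length $\ell(\gamma)=t$, arcs $(\gamma_{s-1},\gamma_s)$, and weight
$$\omega(\gamma)=\sum_{s=1}^t (G_s)_{\gamma_{s-1},\gamma_s}.$$
The $(i,j)$-entry of the product is the largest weight of a walk from $i$ to $j$, and a walk attaining it is \textbf{optimal}. We write $\gamma[s,s']$ for the subwalk $(\gamma_s,\dots,\gamma_{s'})$ and $\circ$ for concatenation. Subwalks of optimal walks are optimal.

When all factors equal $G$, we speak of a walk \textbf{on} $G$. When the factors are the values of the letters of a word $w$, the walk is \textbf{labeled} by $w$. A \textbf{simple cycle} is a closed walk of positive length with no repeated node apart from its ends. The loop $(q,q)$ is denoted by $\rho_q$.

The next lemma is the usual exchange argument behind the inequality for the rank of a product, cf.\ \cite{AGG}.

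\begin{lemma}\label{l:rigid}
Let $\gamma^1,\dots,\gamma^k$ be optimal walks through $W=G_1\cdots G_t$ whose pairs of endpoints form a rigid family for $W$. Then, for each $s$, the arcs $(\gamma^\nu_{s-1},\gamma^\nu_s)$ form a rigid family for $G_s$. In particular, the walks occupy $k$ distinct nodes at every position, and $\rk(W)\le\rk(G_s)$.
\end{lemma}

\begin{proof}
Let $\pi\ne\mathrm{id}$. For each $\nu$, follow $\gamma^\nu$ up to position $s-1$ and $\gamma^{\pi(\nu)}$ from position $s$ on. By rigidity, the new walks have smaller total weight than the old ones. The contributions of all factors other than $G_s$ to the two totals are equal, and cancelling them gives the required inequality.
\end{proof}

Long optimal walks on one matrix can be chosen periodic away from their ends. Statements of this kind are standard in the study of transients, see \cite{HA,wCSR}; a crude version is enough here.

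\begin{lemma}\label{l:periodic}
Let $G$ be a finite square matrix of size at most $n$, and let $t\ge1$. Between any two nodes there is an optimal walk of length $t$ on $G$ of the form
$$\alpha\circ\theta^s\circ\beta,$$
where $\theta$ is a simple cycle, $s\ge0$, and $\ell(\alpha),\ell(\beta)<n^2$.
\end{lemma}

\begin{proof}
Take an optimal walk $\gamma$, and let $V$ be its set of nodes. Let $\theta$ have the largest mean weight among the simple cycles inside $V$, and put $p=\ell(\theta)\le n$. A closed walk decomposes into simple cycles, so no closed walk inside $V$ has a larger mean weight than $\theta$. Cut $\gamma$ at a node of $\theta$, and write $\gamma=\alpha\circ\theta^0\circ\beta$.

If $\ell(\alpha)\ge n^2$, then two of the nodes $\alpha_0,\alpha_p,\dots,\alpha_{np}$ coincide. Delete the closed subwalk between them. Its length is a multiple of $p$, so the total length can be restored by adding copies of $\theta$, and the weight does not decrease. Repeat this in $\alpha$ and in $\beta$ as long as possible.
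\end{proof}

\begin{remark}\label{rem:refine}
Suppose that $G=g\eval AB$ for a word $g$. Fix, for each pair $(i,j)$, one optimal walk from $i$ to $j$ labeled by $g$, and substitute it for every occurrence of the arc $(i,j)$ in the walk of Lemma \ref{l:periodic}. The result is an optimal walk labeled by $g^t$ which is periodic, with period $\ell(\theta)\ell(g)$, between the positions $n^2\ell(g)$ and $(t-n^2)\ell(g)$.
\end{remark}

\subsection{Separating words}

A max-plus automaton with $n$ states consists of matrices $A,B\in\Mn$, a row vector $\mathbf r$ and a column vector $\mathbf c$. It gives a word $w$ the weight $\mathbf r\,(w\eval AB)\,\mathbf c$, and it \textbf{separates} two words if their weights differ. Let $\sep_\Trop(m)$ be the least $n$ such that any two distinct words of length $m$ are separated by some automaton with at most $n$ states. If $\Mn$ has an identity whose two sides have the same length, at most $m$, then appending a common suffix shows that $\sep_\Trop(m)>n$.

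\section{Ranks of long products}\label{sec:ranks}

From now on, given $n\ge2$, we put
$$K=2n^2,\qquad N=K\lcmn .$$

\subsection{Diagonal form of powers}

Part (i) of the following lemma is a variant of \cite[Lemma 2.5]{IM}.

\begin{lemma}\label{l:power}
Let $G$ be a finite square matrix of size at most $n$, and let $E=G^N$. For all $i,j$:
\begin{enumerate}
\item $(E^t)_{i,j}=\max_q\big(E_{i,q}+(t-2)E_{q,q}+E_{q,j}\big)$ for every $t\ge2$;
\item $2(E^2)_{i,j}\le E_{i,j}+(E^3)_{i,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an optimal walk $\alpha\circ\theta^s\circ\beta$ of length $tN$ on $G$ from $i$ to $j$, as in Lemma \ref{l:periodic}. The positions $N,2N,\dots,(t-1)N$ lie in its periodic part, and $\ell(\theta)$ divides $N$. So the walk is at one and the same node $q$ at all these positions. This gives the inequality $\le$ in (i), and the other inequality is clear.

For $t=2$ the periodic part has length at least $2N-2n^2\ge N$. We may therefore either remove or add $N/\ell(\theta)$ copies of $\theta$. The two resulting walks have lengths $N$ and $3N$, and their weights add up to $2(E^2)_{i,j}$. This proves (ii).
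\end{proof}

\begin{proposition}\label{pr:diag}
Let $A$ be a finite square matrix of size at most $n$. There are finite matrices $C,R$ and a diagonal matrix $D$ of size at most $\rk(A)$ such that $A^{N(K+s)}=CD^sR$ for all $s\ge0$.
\end{proposition}

\begin{proof}
Let $m$ be the size of $A$, and put $P=A^N$. Call a set $H$ of nodes \emph{sufficient} if, for all $t\ge n^2$ and all $i,j$, some optimal walk of length $t$ on $P$ from $i$ to $j$ has the form
\begin{equation}\label{eq:suff}
\alpha\circ\rho_q^{\,k}\circ\beta,\qquad q\in H,\qquad \ell(\alpha)+\ell(\beta)\le 2+n(m-|H|).
\end{equation}
The set of all nodes is sufficient by Lemma \ref{l:power}(i). Let $H$ be a minimal sufficient set; it is nonempty.

We claim that the pairs $(q,q)$, $q\in H$, are rigid for $P$. Otherwise some permutation $\pi\ne\mathrm{id}$ of $H$ weighs at least as much as the identity. One of its cycles $\theta$ then satisfies
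$$\ell(\theta)\ge2,\qquad \omega(\theta)\ge\sum_{q\in\theta}P_{q,q}.$$
Let $x$ be a node of $\theta$ with the lightest loop, and let $y\ne x$ be another node of $\theta$. Split $\theta$ into a walk $\theta_1$ from $x$ to $y$ and a walk $\theta_2$ from $y$ to $x$. As $|H|\ge2$, every walk \eqref{eq:suff} has
$$k\ge n^2-2-n(n-2)\ge n\ge\ell(\theta).$$
When $q=x$, we can thus replace $\rho_x^{\,k}$ by $\theta_1\circ\rho_y^{\,k-\ell(\theta)}\circ\theta_2$. The weight does not decrease, and absorbing $\theta_1,\theta_2$ into $\alpha,\beta$ adds at most $n$ to $\ell(\alpha)+\ell(\beta)$. So $H\setminus\{x\}$ is sufficient, a contradiction. The claim follows, and it gives $|H|\le\rk(P)\le\rk(A)$.

In \eqref{eq:suff} we have $\ell(\alpha)+\ell(\beta)\le2+n(n-1)\le n^2$. For $t=2n^2+s$ the walk therefore stays at $q$ from position $n^2$ to position $n^2+s$. Hence
$$(P^{K+s})_{i,j}=\max_{q\in H}\big((P^{n^2})_{i,q}+sP_{q,q}+(P^{n^2})_{q,j}\big),$$
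the inequality $\ge$ being clear. Let $C$ and $R$ consist of the columns and of the rows of $P^{n^2}$ indexed by $H$, respectively, and let $D$ have the diagonal entries $P_{q,q}$, $q\in H$.
\end{proof}

\subsection{Twin matrices}

The constructions for triangular matrices, starting from Adjan's identity \cite{Adjan,IzMr,trID}, use the fact that $AB$ and $BA$ have the same diagonal. This fails for general matrices, but it is true when one factor is diagonal, and it then persists for all powers.

\begin{definition}\label{def:twins}
Two finite square matrices $E,F$ of the same size are \textbf{twins} if they have the same diagonal and satisfy
\begin{gather}
E^3\le EFE,\qquad F^3\le FEF,\label{eq:order}\\
2(E^2)_{i,j}\le E_{i,j}+(E^3)_{i,j},\qquad 2(F^2)_{i,j}\le F_{i,j}+(F^3)_{i,j}\qquad\text{for all }i,j.\label{eq:convex}
\end{gather}
\end{definition}

\begin{lemma}\label{l:twins}
Let $D$ be diagonal and $M$ finite, both of size $r\le n$. Then $E=(DM)^N$ and $F=(MD)^N$ are twins.
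\end{lemma}

\begin{proof}
The relation $ED=DF$ shows that the diagonals agree. Since $DM$ and $MD$ are finite, Lemma \ref{l:power} applies to both $E$ and $F$. Part (ii) is \eqref{eq:convex}. Part (i) gives
$$(E^3)_{i,j}=\max_q\,(E_{i,q}+F_{q,q}+E_{q,j})\le(EFE)_{i,j},$$
and the same holds with $E$ and $F$ exchanged.
\end{proof}

\begin{definition}\label{def:quiet}
Let $E,F$ be twins, and let $L\ge1$ be an integer. A node $q$ is \textbf{$L$-quiet} if
$$\big(w\eval{EF}{E^2}\big)_{q,q}=2\ell(w)E_{q,q}\qquad\text{for every word $w$ with }\ell(w)\le L.$$
\end{definition}

A single product suffices to certify that a node is quiet.

\begin{lemma}\label{l:test}
Let $E,F$ be twins. If $\big((EF)^LE\big)_{q,q}\le(2L+1)E_{q,q}$, then $q$ is $L$-quiet.
\end{lemma}

\begin{proof}
Let $W=w\eval{EF}{E^2}$, where $\ell(w)=k\le L$. In the product $WE$, the value of each letter of $w$ is followed by a factor $E$. Applying \eqref{eq:order} once for each letter $b$, we get $WE\le(EF)^kE$. Therefore
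$$W_{q,q}+(2L-2k+1)E_{q,q}\le\big(WE(FE)^{L-k}\big)_{q,q}\le\big((EF)^LE\big)_{q,q}\le(2L+1)E_{q,q}.$$
So $W_{q,q}\le2kE_{q,q}$, and the walk that stays at $q$ gives equality.
\end{proof}

\begin{theorem}\label{thm:collapse}
Let $E,F$ be twins of size $r\le n$, and let $S$ be the set of nodes that are not $L$-quiet. Then $\rk\big((EF)^{2KL}\big)\le r-|S|/2$.
\end{theorem}

\begin{proof}
Let $k=\rk\big((EF)^{2KL}\big)$, and take a rigid family of $k$ pairs. Join each pair by an optimal walk through the alternating product $EFEF\cdots EF$ of $4KL$ factors, chosen as in Remark \ref{rem:refine}. We call these the \emph{chosen walks}. Each is periodic between the positions $K$ and $4KL-K$, with an even period at most $2n$. An arc leaving an even position belongs to a factor $E$, and an arc leaving an odd position belongs to a factor $F$.

Put $\tau=K+2$, which is even. Let $J$ and $J'$ be the sets of nodes occupied by the chosen walks at the positions $\tau$ and $\tau+1$. By Lemma \ref{l:rigid} both sets have $k$ elements, so $|J\cap J'|\ge2k-r$. We show that every node of $J\cap J'$ is $L$-quiet. This yields $2k-r\le r-|S|$, as required.

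Let $q=\gamma_\tau=\delta_{\tau+1}$, where $\gamma$ and $\delta$ are chosen walks, possibly the same one. They have a common even period $p$ with $4\le p\le K$. All positions used below lie between $\tau-1$ and $\tau+Lp+2$. They are inside the periodic range, because $K+4+KL\le4KL-K$. Name the neighbors of $q$ on the two walks as follows:
$$x=\gamma_{\tau-1}\xrightarrow{\ F\ }q\xrightarrow{\ E\ }x'=\gamma_{\tau+1},\qquad\quad
y=\delta_{\tau}\xrightarrow{\ E\ }q\xrightarrow{\ F\ }y'=\delta_{\tau+2}.$$
One can pass from either walk to the other in one step or in three steps. To record the effect on weights, set
\begin{align*}
\varphi_1&=F_{x,y'}-F_{x,q}-F_{q,y'},&\varphi_3&=(FEF)_{x,y'}-F_{x,q}-F_{q,y'},\\
\varepsilon_1&=E_{y,x'}-E_{y,q}-E_{q,x'},&\varepsilon_3&=(EFE)_{y,x'}-E_{y,q}-E_{q,x'}.
\end{align*}
Since $F_{x,q}+F_{q,y'}\le(F^2)_{x,y'}$ and $E_{y,q}+E_{q,x'}\le(E^2)_{y,x'}$, the relations \eqref{eq:order} and \eqref{eq:convex} give
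\begin{equation}\label{eq:gains}
\varphi_1+\varphi_3\ge0,\qquad\varepsilon_1+\varepsilon_3\ge0.
\end{equation}

\medskip\noindent\textbf{Step I:} $\varphi_1+\varepsilon_3\le0$.

Let $c_\gamma$ and $c_\delta$ be the weights of $p$ consecutive arcs in the periodic parts of $\gamma$ and $\delta$. The subwalk $\gamma[\tau-1,\tau+p+1]$ goes from $x$ to $x'$ and has weight $F_{x,q}+c_\gamma+E_{q,x'}$. Replace it by
$$x\xrightarrow{\ F\ }y'\xrightarrow{\ \delta[\tau+2,\,\tau+p]\ }y\xrightarrow{\ EFE\ }x',$$
with the last part chosen optimal. The replacement runs through the same $p+2$ alternating factors, and its middle part has weight $c_\delta-E_{y,q}-F_{q,y'}$. As $\gamma$ is optimal,
$$\varphi_1+\varepsilon_3+c_\delta-c_\gamma\le0.$$
In the same way, the subwalk $\delta[\tau,\tau+p+2]$, of weight $E_{y,q}+c_\delta+F_{q,y'}$, can be replaced by
$$y\xrightarrow{\ EFE\ }x'\xrightarrow{\ \gamma[\tau+1,\,\tau+p-1]\ }x\xrightarrow{\ F\ }y'.$$
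This gives $\varphi_1+\varepsilon_3+c_\gamma-c_\delta\le0$. Add the two inequalities.

\medskip\noindent\textbf{Step II:} $\gamma$ and $\delta$ are the same chosen walk.

By \eqref{eq:gains} and Step I, we have $\varphi_3+\varepsilon_1\ge0$. Form two new walks through the whole product. The first follows $\gamma$ to $x$ at position $\tau-1$, goes optimally through $FEF$ to $y'$ at position $\tau+2$, and continues along $\delta$. The second follows $\delta$ to $y$ at position $\tau$, goes through $E$ to $x'$ at position $\tau+1$, and continues along $\gamma$. Their total weight is
$$\omega(\gamma)+\omega(\delta)+\varphi_3+\varepsilon_1\ge\omega(\gamma)+\omega(\delta),$$
and their final nodes are those of $\gamma$ and $\delta$, exchanged. If $\gamma$ and $\delta$ were different chosen walks, this would contradict rigidity.

\medskip\noindent\textbf{Step III:} $q$ is $L$-quiet.

By Step II, $\gamma[\tau-1,\tau+2]=(x,q,q,y')$. This is an optimal walk through $FEF$, so $\varphi_3=E_{q,q}$, and then $\varphi_1\ge-E_{q,q}$ by \eqref{eq:gains}. Replacing such a subwalk by the single arc $(x,y')$ through $F$ keeps the factors alternating, shortens the walk by $2$, and changes its weight by
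$$\varphi_1-\varphi_3\ge-2E_{q,q}.$$
Make this replacement in the $L$ later copies $\gamma[\tau+ip-1,\tau+ip+2]$, $i=1,\dots,L$. They overlap neither each other nor $\gamma[\tau-1,\tau+2]$, since $p\ge4$. Then restore the length by replacing the loop $\gamma[\tau,\tau+1]$ with an optimal closed walk at $q$ through $(EF)^LE$. The resulting walk runs through the same product as $\gamma$ and has the same endpoints. Hence
$$-2LE_{q,q}-E_{q,q}+\big((EF)^LE\big)_{q,q}\le0,$$
and Lemma \ref{l:test} applies.
\end{proof}

\section{Short identities of tropical matrices}\label{sec:id}

We start with the triangular case. It is not used later, but it shows in the simplest setting how quiet nodes will be handled.

\begin{proposition}\label{pr:triangular}
Let $n\ge2$, $m=n-1$ and $g=a^mb$. Then
$$\big\langle (g^ma^{m+1}g^m)[ab,ba],\ (g^{2m+1})[ab,ba]\big\rangle$$
is an identity of $\Un$, of length $2n(2n-1)$.
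\end{proposition}

\begin{proof}
If $Z,Z'\in\Un$ have the same diagonal, then
\begin{equation}\label{eq:tri}
Z^{2m+1}\le Z^mZ'Z^m.
\end{equation}
Indeed, a walk on $Z$ of length $2m+1$ and weight other than $-\infty$ has at most $m$ arcs that are not loops. Moving all its loops to a visited node with the heaviest loop does not decrease the weight. The central arc is then a loop, and it has the same weight in $Z'$.

Given $A,B\in\Un$, put $X=AB$, $Y=BA$ and $G=X^mY$. The matrices $X,Y$ have the same diagonal, and so do $G,X^{m+1}$. Applying \eqref{eq:tri} to these two pairs in turn gives
$$G^mX^{m+1}G^m=G^mX^{2m+1}YG^{m-1}\le G^{2m+1}\le G^mX^{m+1}G^m.\qedhere$$
\end{proof}

In the next two statements, $X,Y$ are finite matrices of size $r\le n$, and $S$ is a set of nodes such that
\begin{equation}\label{Q}
\big(w\eval XY\big)_{q,q}=\ell(w)X_{q,q}\qquad\text{for all }q\notin S\text{ and all $w$ with }\ell(w)\le L.\tag{Q}
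\end{equation}
In particular, $Y_{q,q}=X_{q,q}$ for $q\notin S$. If $S\ne\emptyset$, let $X_S,Y_S$ be the principal submatrices indexed by $S$. The entries of $w\eval{X_S}{Y_S}$ are the largest weights of walks labeled by $w$ that stay in $S$. A walk labeled by $z^{2K+1}$ consists of $2K+1$ \textbf{blocks} labeled by $z$, and we call the $(K+1)$-th one the \textbf{central block}.

\begin{lemma}\label{l:central}
Assume \eqref{Q}, and let $z$ be a word with $(2K+1)\ell(z)\le L$. Between any two nodes there is an optimal walk labeled by $z^{2K+1}$ whose central block either stays in $S$ or stays at a single node outside $S$.
\end{lemma}

\begin{proof}
Take the walk of Remark \ref{rem:refine}, and let $p=\ell(\theta)\le n$. As $K\ge n^2+p$, the central block is repeated $p$ blocks earlier and $p$ blocks later. Suppose that it visits a node $q\notin S$. Then so do these two copies, and hence the central block lies inside a closed subwalk at $q$. By \eqref{Q}, this subwalk can be replaced by loops at $q$ without decreasing the weight.
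\end{proof}

For two distinct words $u,v$ of the same length, define
\begin{equation}\label{eq:tilde}
g=u^Kv,\qquad \tilde u=g^Ku^{K+1}g^K,\qquad \tilde v=g^{2K+1}.
\end{equation}
The words $\tilde u,\tilde v$ are distinct, and both have length $(2K+1)(K+1)\ell(u)$.

\begin{proposition}\label{pr:lift}
Assume \eqref{Q} with $L=\ell(\tilde u)$.
\begin{enumerate}
\item If $S=\emptyset$ or $u\eval{X_S}{Y_S}=v\eval{X_S}{Y_S}$, then $\tilde u\eval XY=\tilde v\eval XY$.
\item If $S\ne\emptyset$, then $\rk\big(\tilde u\eval XY\big)\le r-|S|+\rk\big(u\eval{X_S}{Y_S}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U,V,G$ be the values of $u,v,g$ at $X,Y$. Then
\begin{equation}\label{eq:factor}
\tilde u\eval XY=G^KU^{K+1}G^K=G^KU^{2K+1}VG^{K-1}.
\end{equation}

(i): Let $(z,z')$ be either $(u,v)$ or $(g,u^{K+1})$. In both cases $z$ and $z'$ have the same length and, when $S\ne\emptyset$, the same value at $X_S,Y_S$. Consider a walk given by Lemma \ref{l:central}. If its central block stays in $S$, then this block can be replaced by a walk labeled by $z'$ with the same endpoints and at least the same weight. If the block stays at a node outside $S$, then relabeling it by $z'$ does not change its weight. Thus
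$$z^{2K+1}\eval XY\le(z^Kz'z^K)\eval XY.$$
Using this for the two pairs in turn, we obtain
$$G^KU^{2K+1}VG^{K-1}\le G^KU^KVU^KVG^{K-1}=G^{2K+1}\le G^KU^{K+1}G^K.$$
By \eqref{eq:factor} both ends equal $\tilde u\eval XY$, while $G^{2K+1}=\tilde v\eval XY$.

\smallskip
(ii): By \eqref{eq:factor} and Lemma \ref{l:rigid}, it is enough to bound $\rk(U^{2K+1})$. Take a rigid family for $U^{2K+1}$, and join its pairs by walks given by Lemma \ref{l:central} for $z=u$. By Lemma \ref{l:rigid}, the pairs of endpoints of their central blocks form a rigid family for $U$. In particular, these blocks start at distinct nodes, so at most $r-|S|$ of them stay at a node outside $S$.

The other central blocks stay in $S$. Put $U'=u\eval{X_S}{Y_S}$. We have $U'_{i,j}\le U_{i,j}$ for all $i,j\in S$, with equality when $i,j$ are the endpoints of one of these blocks. Their pairs of endpoints are therefore rigid for $U'$ too, and there are at most $\rk(U')$ of them.
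\end{proof}

Our induction runs over pairs of words that can fail to be an identity only at the cost of a prescribed loss of rank.

\begin{definition}
Let $n\ge0$ and $h\ge1$. A pair $\sid uv$ of distinct words of the same length is \textbf{$(n,h)$-reducing} if, for all finite square matrices $A,B$ of a common size at most $n$,
$$u\eval AB=v\eval AB\qquad\text{or}\qquad\rk\big(u\eval AB\big)\le\rk(A)-h.$$
For $n=0$ there are no matrices to test, so $\sid ab$ is $(0,1)$-reducing.
\end{definition}

\begin{lemma}\label{l:compose}
If $\sid uv$ is $(n,h)$-reducing and $\sid{u'}{v'}$ is $(n,h')$-reducing, then the pair $\sid{u'[u,v]}{v'[u,v]}$ is $(n,h+h')$-reducing. Its length is $\ell(u)\ell(u')$.
\end{lemma}

\begin{proof}
The two words are distinct and have the stated length. Let $U=u\eval AB$ and $V=v\eval AB$, and suppose that $u'\eval UV\ne v'\eval UV$. Then $U\ne V$, because $\ell(u')=\ell(v')$. Hence
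$$\rk\big(u'\eval UV\big)\le\rk(U)-h'\le\rk(A)-h-h'.\qedhere$$
\end{proof}

The following theorem enlarges the size of the matrices while keeping $h$. The passage to the matrices $D,M$ in its proof is a form of Shitov's factorization argument \cite{Shitov}, see also \cite[Lemma 3.1]{IM}.

\begin{theorem}\label{thm:transfer}
Let $n\ge2$ and $h\ge1$, and let $\sid uv$ be $(2h-2,h)$-reducing. Define $\tilde u,\tilde v$ by \eqref{eq:tilde}, let $L=\ell(\tilde u)$, and put
$$d=a^N,\qquad c=bd^K,\qquad e=(dc)^N,\qquad f=(cd)^N.$$
Then the words
$$\hat u=d^K\,(ef)^{2KL}\;\tilde u[ef,e^2],\qquad \hat v=d^K\,(ef)^{2KL}\;\tilde v[ef,e^2]$$
form an $(n,h)$-reducing pair, of length at most $5000\,n^{12}\,\lcmn^{\,2}\,\ell(u)$.
\end{theorem}

\begin{proof}
The words $e$ and $f$ have the same length and begin with different letters. So $\hat u$ and $\hat v$ are distinct and have the same length. From
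$$\ell(e)=N\big((K+1)N+1\big)\le2KN^2,\qquad L\le6K^2\ell(u),$$
we get
$$\ell(\hat u)=KN+2(2K+1)L\,\ell(e)\le73K^4N^2\ell(u)\le5000\,n^{12}\,\lcmn^{\,2}\,\ell(u).$$

Let $A,B$ be finite matrices of size at most $n$. Take $C,D,R$ from Proposition \ref{pr:diag}, let $r\le\rk(A)$ be the size of $D$, and put $P=A^N$ and $M=RBC$. For all $s_0,\dots,s_j\ge0$,
$$P^{K+s_0}BP^{K+s_1}B\cdots BP^{K+s_j}=C\,D^{s_0}MD^{s_1}M\cdots MD^{s_j}\,R.$$
In other words, $\big(d^K\,w[d,c]\big)\eval AB=C\,\big(w\eval DM\big)\,R$ for every word $w$.

The matrices $E=(DM)^N$ and $F=(MD)^N$ are twins by Lemma \ref{l:twins}. With $X=EF$ and $Y=E^2$, we have
\begin{equation}\label{eq:values}
\hat u\eval AB=C\,X^{2KL}\,\big(\tilde u\eval XY\big)\,R,\qquad
\hat v\eval AB=C\,X^{2KL}\,\big(\tilde v\eval XY\big)\,R.
\end{equation}
Let $S$ be the set of nodes that are not $L$-quiet, so that \eqref{Q} holds. Assume that the two matrices in \eqref{eq:values} differ. By Lemma \ref{l:rigid}, it suffices to show that $X^{2KL}$ or $\tilde u\eval XY$ has rank at most $r-h$.

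\medskip\noindent\textbf{Case I:} $|S|\ge2h-1$.

Theorem \ref{thm:collapse} gives $\rk(X^{2KL})\le r-h+\frac12$. The rank is an integer, so it is at most $r-h$.

\medskip\noindent\textbf{Case II:} $|S|\le2h-2$.

By Proposition \ref{pr:lift}(i), $S$ is nonempty and $u\eval{X_S}{Y_S}\ne v\eval{X_S}{Y_S}$. The hypothesis on $\sid uv$ applies to $X_S,Y_S$, and gives
$$\rk\big(u\eval{X_S}{Y_S}\big)\le\rk(X_S)-h\le|S|-h.$$
Proposition \ref{pr:lift}(ii) now yields $\rk\big(\tilde u\eval XY\big)\le r-h$.
\end{proof}

The main result follows by alternating Theorem \ref{thm:transfer} with Lemma \ref{l:compose}.

\begin{theorem}\label{thm:main}
The monoid $\Mn$ satisfies a nontrivial two-letter semigroup identity of length at most $e^{(C+o(1))\,n\ln n}$, where $C=12/\ln 3$. In particular, the length is at most $n^{11n}$ for all large $n$.
\end{theorem}

\begin{proof}
We construct a $(2h-2,h)$-reducing pair $\sid{u_h}{v_h}$ for every $h\ge1$, starting from $\sid{u_1}{v_1}=\sid ab$. For $h\ge2$, write
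$$h=h_1+h_2+h_3,\qquad 0\le h_i\le\lceil h/3\rceil<h.$$
For each $h_i\ne0$, Theorem \ref{thm:transfer} with $n=2h-2$ turns $\sid{u_{h_i}}{v_{h_i}}$ into a $(2h-2,h_i)$-reducing pair. Composing these pairs by Lemma \ref{l:compose} gives $\sid{u_h}{v_h}$.

Let $n\ge2$, and let $A,B$ be finite $n\times n$ matrices. We have $n\le2n-2$ and $\rk(A)-n\le0$, whereas a finite matrix has positive rank. Hence $u_n\eval AB=v_n\eval AB$. By Remark \ref{rem:finite}, $\sid{u_n}{v_n}$ is an identity of $\Mn$. For $n=1$, take $\sid{ab}{ba}$.

It remains to estimate $\lambda(h)=\ln\ell(u_h)$. Put $\lambda(0)=0$ and $\kappa(n)=\ln(5000\,n^{12}\,\lcmn^{\,2})$. The construction gives
$$\lambda(1)=0,\qquad\lambda(h)\le3\kappa(2h-2)+\lambda(h_1)+\lambda(h_2)+\lambda(h_3),$$
and $3\kappa(2h-2)=(12+o(1))h$ by the Prime Number Theorem. Let $\mu_k$ be the maximum of $\lambda(h)/h$ over $1\le h\le3^k$. If $3^{k-1}<h\le3^k$, then every $h_i$ is at most $3^{k-1}$. Therefore
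$$\mu_k\le\mu_{k-1}+12+o(1)\qquad(k\to\infty),$$
and so $\mu_k\le(12+o(1))k$. Taking $k=\lceil\log_3n\rceil$, we get $\lambda(n)\le(12+o(1))\,n\log_3n$. The last assertion holds because $12/\ln3<11$.
\end{proof}

\begin{remark}
The gain is asymptotic: for $n=2,3$ the identities of \cite{DJ,IM} are much shorter than ours. The factor $\ln n$ in the exponent comes only from the least common multiples, which contribute $O(n)$ on each of the $O(\ln n)$ levels of the recursion. The polynomial factors contribute $O(n)$ in total. We do not know whether $\Mn$ satisfies an identity of length $e^{O(n)}$.
\end{remark}

\begin{corollary}\label{cor:sep}
For all large $m$ there are two distinct words of length $m$ such that every max-plus automaton separating them has more than $\ln m/(11\ln\ln m)$ states.
\end{corollary}

\begin{proof}
Let $n=\lfloor\ln m/(11\ln\ln m)\rfloor$. For large $m$ we have $\ell(u_n)=\ell(v_n)\le n^{11n}\le m$, and hence $\sep_\Trop(m)\ge n+1$.
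\end{proof}

\begin{thebibliography}{99}

\bibitem{Adjan} S.~I.~Adjan, \emph{Defining relations and algorithmic problems for groups and semigroups}, Proc. Steklov Inst. Math. 85, Amer. Math. Soc., 1967.

\bibitem{Aird} T.~Aird, \emph{Identities of tropical matrices and plactic monoids}, arXiv:2103.01704.

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman, \emph{Linear independence over tropical semirings and beyond}, in: Tropical and Idempotent Mathematics, Contemp. Math. 495, Amer. Math. Soc., 2009.

\bibitem{CKKMO} A.~J.~Cain, G.~Klein, \L.~Kubat, A.~Malheiro and J.~Okni\'nski, \emph{A note on identities in plactic monoids and monoids of upper-triangular tropical matrices}, arXiv:1705.04596.

\bibitem{DJ} L.~Daviaud and M.~Johnson, \emph{The shortest identities for max-plus automata with two states}, MFCS 2017, LIPIcs 83, 48:1--48:13.

\bibitem{DJK} L.~Daviaud, M.~Johnson and M.~Kambites, \emph{Identities in upper triangular tropical matrix semigroups and the bicyclic monoid}, arXiv:1612.04219.

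\bibitem{HA} M.~Hartmann and C.~Arguelles, \emph{Transience bounds for long walks}, Math. Oper. Res. 24 (1999).

\bibitem{trID} Z.~Izhakian, \emph{Semigroup identities in the monoid of triangular tropical matrices}, Semigroup Forum 88 (2014); arXiv:1305.3903.

\bibitem{IzMr} Z.~Izhakian and S.~W.~Margolis, \emph{Semigroup identities in the monoid of two-by-two tropical matrices}, Semigroup Forum 80 (2010); arXiv:0902.1174.

\bibitem{IM} Z.~Izhakian and G.~Merlet, \emph{Semigroup identities of tropical matrices through matrix ranks}, arXiv:1806.11028.

\bibitem{JT} M.~Johnson and N.~M.~Tran, \emph{Geometry and algorithms for upper triangular tropical matrix identities}, arXiv:1806.01835.

\bibitem{wCSR} G.~Merlet, T.~Nowak and S.~Sergeev, \emph{Weak CSR expansions and transience bounds in max-plus algebra}, Linear Algebra Appl. 461 (2014).

\bibitem{Okninski} J.~Okni\'nski, \emph{Identities of the semigroup of upper triangular tropical matrices}, Comm. Algebra 43 (2015).

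\bibitem{Shitov} Y.~Shitov, \emph{A semigroup identity for tropical $3\times3$ matrices}, arXiv:1406.2601.

\bibitem{XR} C.~Xu and K.~Regan, \emph{An improved lower bound for separating words by permutation automata}, arXiv:2610.11098.

\end{thebibliography}

\end{document}
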